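\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts, amsmath, amsthm, dsfont, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitionIntro}[theoremIntro]{Definition}

\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\dl{\delta}
\newcommand\lm{\lambda}
\newcommand\cF{\mathcal{F}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}
\newcommand\ad{\mathrm{ad}}
\newcommand\ch{\mathrm{char}}
\newcommand\FF{\mathbb{F}}
\newcommand\C{\mathrm{C}}
\newcommand{\1}{\mathds{1}}

\setlist[enumerate,1]{label={\upshape (\arabic*)}}

\title{A short proof of the fusion law\\ for split spin factor algebras}
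\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\textsuperscript{c}Inroy and Shpectorov found all idempotents in the split spin factor algebra $S(b,\al)$ and showed that, apart from $0$ and the identity, they are primitive axes of Jordan or Monster type. We give a short proof of this theorem. The idempotents are read off from a single square, and the fusion law follows because three of them add up to a multiple of the identity. We also give brief proofs of the simplicity criterion and of the isomorphism with Yabe's algebra $\mathrm{III}(\al,\frac12,\dl)$, the latter without a computer.
\end{abstract}

\section{Introduction}

Axial algebras, due to Hall, Rehren and Shpectorov \cite{Axial1, Axial2}, are commutative algebras generated by idempotents whose eigenspaces multiply in a prescribed way. Those of Monster type are modelled on the Griess algebra. Yabe's work \cite{yabe} on the symmetric $2$-generated algebras of this type produced, among others, a family $\mathrm{III}(\al,\frac12,\dl)$. M\textsuperscript{c}Inroy and Shpectorov \cite{splitspin} explained this family, and extended it to arbitrary dimension, by the following construction.

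\begin{definitionIntro}
Fix a field $\FF$, a scalar $\al\in\FF$ and a symmetric bilinear form $b$ on an $\FF$-space $E$. Put $z=\al(\al-2)z_1+(\al^2-1)z_2$ in the space $E\oplus\FF z_1\oplus\FF z_2$. The \emph{split spin factor} $S(b,\al)$ is this space with the commutative product in which $z_1,z_2$ are idempotents, $z_1z_2=0$, and
\[
z_1e=\al e,\qquad z_2e=(1-\al)e,\qquad ef=-b(e,f)z\qquad(e,f\in E).
\]
\end{definitionIntro}

The element $\1=z_1+z_2$ is an identity. As in \cite{splitspin}, \emph{we assume throughout that $\al\neq0,1$ and $2\al\neq1$}. The space $E$ may have any dimension and $b$ may be degenerate. Call $e\in E$ a \emph{unit vector} if $b(e,e)=1$. When $\ch(\FF)\neq2$, the unit vectors $e$ parametrise two families of elements:
\begin{enumerate}
\item[\rm(a)] $\frac12(e+\al z_1+(\al+1)z_2)$,
\item[\rm(b)] $\frac12(e+(2-\al)z_1+(1-\al)z_2)$.
\end{enumerate}
In characteristic $2$ we regard both families as empty. The main theorem of \cite{splitspin} is the following (Theorem 2 and Proposition 3.4 there; our numbering refers to the arXiv version).

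\begin{theoremIntro}\label{main}
The idempotents of $S(b,\al)$ are precisely $0$, $\1$, $z_1$, $z_2$ and the members of families \textup{(a)} and \textup{(b)}. Moreover:
\begin{enumerate}
\item $z_1$ is a primitive axis of Jordan type $\al$, and $z_2$ is one of Jordan type $1-\al$;
\item every member of \textup{(a)} is a primitive axis of Monster type $(\al,\frac12)$, and every member of \textup{(b)} is one of Monster type $(1-\al,\frac12)$.
\end{enumerate}
\end{theoremIntro}

The original proof finds the idempotents by eliminating variables from a system of three equations. It then works out the multiplication table of three idempotents $x$, $x^-$, $z_1$, recognises the Matsuo algebra $3\C(\al)$, and appeals to the known fusion law of that algebra. The later accounts \cite{survey, guide} quote the theorem, and we know of no other proof.

Two observations remove all three of these steps. First, the element $w=z_1-\al\1$ annihilates $E$ and satisfies $z=w^2-\1$, which makes the idempotents visible at once. Second, $x+x^-+z_1=(\al+1)\1$, and such a relation between three idempotents forces the required fusion rules in any commutative algebra with identity. The resulting proof, in Section \ref{algebra}, uses no outside results. It also yields the criterion from \cite{splitspin} for $S(b,\al)$ to be an axial algebra (Corollary \ref{generation}).

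The other two theorems in the introduction of \cite{splitspin} have short proofs too.

\begin{theoremIntro}\label{simple}
Let $E\neq0$. Then $S(b,\al)$ is simple exactly when $b$ is non-degenerate and $\al\neq-1,2$.
\end{theoremIntro}

In \cite{splitspin} this is deduced from a Frobenius form and the structure theory of \cite{axialstructure}, assuming that $\ch(\FF)\neq2$ and that unit vectors span $E$. We need neither assumption. Gubarev, Mashurov and Panasenko \cite[Proposition 1]{cubic} already gave a direct argument in coordinates, for a wider family of algebras with $E$ finite-dimensional and $b$ non-degenerate. Ours is a coordinate-free variant.

\begin{theoremIntro}\label{yabe}
Let $\ch(\FF)\neq2$, let $E$ have a basis of unit vectors $e,f$, and put $\mu=b(e,f)$. If $\al\neq-1$ and $\mu\neq1$, then the two members of family \textup{(a)} given by $e$ and $f$ generate $S(b,\al)$, and $S(b,\al)\cong\mathrm{III}(\al,\frac12,-2\mu-1)$.
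\end{theoremIntro}

This was checked with {\sc Magma} in \cite{splitspin}. We verify the same isomorphism by hand.

Several of our ingredients have appeared before. The triple $x,x^-,z_1$ and the eigenvectors of $x$ come from \cite{splitspin}. A multiple of $w$ is used in \cite[Proposition 2]{cubic} to study automorphisms. Passing from idempotents to square roots of $\1$ is standard; see \cite{guide} for its use in axial algebras. The identities behind Lemma \ref{three} are the commutative form of well-known identities for the sum and difference of two projections \cite{projections}. That lemma is also a kind of converse to the familiar fact that, for $\al\neq-1$, the three axes of $3\C(\al)$ sum to $\al+1$ times its identity. Our contribution is to combine these with the formula $z=w^2-\1$ so that the calculations are no longer needed.

\section{Axial algebras}

All algebras are commutative, but associativity is not assumed. We write $\la\,\cdot\,\ra$ for linear span and $\lla\,\cdot\,\rra$ for the generated subalgebra. For an element $a$ of an algebra $A$, let $\ad_a$ be multiplication by $a$ and let $A_\lm(a)=\{u\in A: au=\lm u\}$.

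Table \ref{tab:fusion} assigns a set $\lm\ast\nu$ to each pair from $\cF=\{1,0,\al,\bt\}$, where these four scalars are distinct.\footnote{The entry $0\ast0$ is misprinted as $1$ in the arXiv version of \cite{splitspin}. We use the standard law, as in \cite{guide}.}

\begin{table}[h!tb]
\[
\begin{array}{c|cccc}
\ast&1&0&\al&\bt\\
\hline
1&1&\emptyset&\al&\bt\\
0&\emptyset&0&\al&\bt\\
\al&\al&\al&1,0&\bt\\
\bt&\bt&\bt&\bt&1,0,\al
\end{array}
\]
\caption{The Monster fusion law}\label{tab:fusion}
\end{table}

\begin{definition}
An idempotent $a\neq0$ is an \emph{axis of Monster type $(\al,\bt)$} if
\[
A=\bigoplus_{\lm\in\cF}A_\lm(a)\qquad\text{and}\qquad
A_\lm(a)A_\nu(a)\subseteq\bigoplus_{\kappa\in\lm\ast\nu}A_\kappa(a)\quad(\lm,\nu\in\cF).
\]
Deleting $\bt$ from $\cF$ and from the table gives \emph{axes of Jordan type $\al$}. An axis $a$ is \emph{primitive} if $A_1(a)=\FF a$. An algebra generated by primitive axes of a given type is a \emph{primitive axial algebra} of that type.
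\end{definition}

\section{The algebra}\label{algebra}

From now on $A=S(b,\al)$ and $Z=\FF z_1\oplus\FF z_2\cong\FF^2$. Set
\[
w=z_1-\al\1=(1-\al)z_1-\al z_2 .
\]
Then $w^2=(1-\al)^2z_1+\al^2z_2=z+\1$. Hence, for $e,f\in E$,
\begin{equation}\label{product}
we=0,\qquad ef=b(e,f)(\1-w^2).
\end{equation}
Clearly $\{\1,w\}$ is a basis of $Z$. So is $\{\1,w^2\}$, because $(1-\al)^2-\al^2=1-2\al\neq0$. In this notation, family (a) consists of the elements $\frac12(\1+e-w)$ and family (b) of the elements $\frac12(\1+e+w)$.

Exchanging $z_1$ with $z_2$ and $\al$ with $1-\al$ replaces $w$ by $-w$. This leaves the algebra unchanged and swaps the two families. So in parts (1) and (2) of Theorem \ref{main} we need only treat $z_1$ and family (a).

\begin{proposition}\label{idempotents}
The idempotents of $A$ are $0$, $\1$, $z_1$, $z_2$ and, if $\ch(\FF)\neq2$, the elements $\frac12(\1+e\pm w)$ with $e$ a unit vector.
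\end{proposition}

\begin{proof}
The first four are the idempotents of $Z$. Let $x\notin Z$ have $E$-component $u$, and let $\gm$ be its coefficient of $\1$ in the basis $\{\1,w\}$ of $Z$. The $E$-component of $x^2$ is $2\gm u$, so $x^2=x$ requires $2\gm=1$. Thus we may assume $\ch(\FF)\neq2$ and write $x=\frac12(\1+e+tw)$ with $e\in E$ and $t\in\FF$. This is idempotent if and only if $(e+tw)^2=\1$. By \eqref{product},
\[
(e+tw)^2=b(e,e)\1+\bigl(t^2-b(e,e)\bigr)w^2,
\]
so the condition is $b(e,e)=1=t^2$.
\end{proof}

The next lemma supplies the only fusion rule which is not evident.

\begin{lemma}\label{three}
In a commutative algebra with identity $\1$, let $x,y,y'$ be idempotents with $x+y+y'=(\al+1)\1$. Then $v=y-y'$ satisfies $xv=\al v$ and $v^2\in\la\1,x\ra$.
\end{lemma}

\begin{proof}
Put $s=y+y'$. As $y$ and $y'$ are idempotents,
\[
sv=y^2-y'^2=v\qquad\text{and}\qquad s^2+v^2=2y^2+2y'^2=2s.
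\]
Since $s=(\al+1)\1-x$, the first equation says that $xv=\al v$. Also $s$ lies in the subalgebra $\la\1,x\ra$, and hence so does $v^2=2s-s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The list of idempotents is Proposition \ref{idempotents}.

(1) By definition, $\ad_{z_1}$ acts on $\FF z_1$, $\FF z_2$ and $E$ as the distinct scalars $1$, $0$ and $\al$, so these are its eigenspaces. The Jordan law amounts to $z_i^2=z_i$, $z_1z_2=0$, $ZE\subseteq E$ and $EE\subseteq Z$.

(2) Let $e$ be a unit vector, $x=\frac12(\1+e-w)$ and $x^-=\frac12(\1-e-w)$. Both are idempotents, and
\begin{equation}\label{sum}
x+x^-+z_1=(\1-w)+(w+\al\1)=(\al+1)\1.
\end{equation}
So Lemma \ref{three} applies to $v=z_1-x^-$.

Write $A=B\oplus e^\perp$, where $B=Z\oplus\FF e$ and $e^\perp=\{f\in E:b(e,f)=0\}$. The elements $x$, $\1-x$ and $v$ of $B$ are non-zero, since their $E$-components are $\pm\frac12e$. They are eigenvectors of $\ad_x$ for the distinct eigenvalues $1$, $0$ and $\al$, so they form a basis of the $3$-dimensional space $B$. For $f\in e^\perp$ we have $ef=wf=0$, and so $xf=\frac12f$. Therefore
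\[
A_1(x)=\FF x,\qquad A_0(x)=\FF(\1-x),\qquad A_\al(x)=\FF v,\qquad A_{1/2}(x)=e^\perp,
\]
and $A$ is the direct sum of these spaces. In particular, $x$ is primitive.

Multiplication by $x$ and by $\1-x$ is scalar on each eigenspace, and $x(\1-x)=0$. This gives the rows of Table \ref{tab:fusion} labelled $1$ and $0$. The rule for $\al\ast\al$ is the statement $v^2\in\la\1,x\ra$ of Lemma \ref{three}. The two remaining rules follow from $Be^\perp\subseteq e^\perp$ and $e^\perp e^\perp\subseteq Z\subseteq B$.
\end{proof}

No value of $\al$ needs separate treatment here. By contrast, when $\al=-1$ equation \eqref{sum} shows that $\la x,x^-,z_1\ra$ is only $2$-dimensional, so the argument through $3\C(\al)$ in \cite[Propositions 3.6 and 3.7]{splitspin} needs a small repair in that case.

We can now recover \cite[Theorem 3.9]{splitspin}.

\begin{corollary}\label{generation}
Let $E\neq0$. Then $A$ is a primitive axial algebra of Monster type $(\al,\frac12)$ exactly when $\ch(\FF)\neq2$, the unit vectors span $E$, and $\al\neq-1$.
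\end{corollary}

\begin{proof}
Let $W$ be the span of the unit vectors. All idempotents lie in the subalgebra $W\oplus Z$, and in characteristic $2$ they lie in $Z$. So the first two conditions are necessary, and we assume them.

The identity is not primitive, while $z_2$ and the members of (b) have the eigenvalue $1-\al\notin\{1,0,\al,\frac12\}$. Hence the primitive axes of type $(\al,\frac12)$ are precisely $z_1$ and the members of (a). Since $x-x^-=e$, equation \eqref{sum} shows that they span $E+\FF z_1+\FF(\al+1)\1$. For $\al\neq-1$ this is $A$. For $\al=-1$ it is $E\oplus\FF z_1$, which is a proper subalgebra because $z=3z_1$.
\end{proof}

\section{Simplicity}

The last two sections use the following standard fact from linear algebra.

\begin{lemma}\label{split}
A subspace of $A$ invariant under $\ad_{z_1}$ contains the components in $\FF z_1$, $\FF z_2$ and $E$ of each of its elements.
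\end{lemma}

\begin{proof}
These three spaces are the eigenspaces of $\ad_{z_1}$, so the projections onto them are polynomials in $\ad_{z_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
The radical of $b$ is a proper ideal of $A$. If $\al=-1$, then $z\in\FF z_1$ and $E\oplus\FF z_1$ is a proper non-zero ideal. If $\al=2$, the same holds for $E\oplus\FF z_2$. So the conditions are necessary.

Conversely, assume that they hold and let $I\neq0$ be an ideal. By Lemma \ref{split}, $I$ contains $z_1$, $z_2$ or a non-zero vector of $E$. As $z_iE=E\neq0$, in every case it contains some non-zero $e\in E$. Multiplying by an $f\in E$ with $b(e,f)\neq0$, we get $z\in I$. Both coefficients $\al(\al-2)$ and $\al^2-1$ of $z$ are non-zero, so Lemma \ref{split} gives $z_1,z_2\in I$. Thus $\1\in I$ and $I=A$.
\end{proof}

\section{$2$-generated case}

Let $\ch(\FF)\neq2$. Yabe's algebra $\mathrm{III}(\al,\frac12,\dl)$ is defined in \cite[Section 3.2]{yabe}. It has a basis $a_{-1},a_0,a_1,q$ in which the $a_i$ are idempotents and
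\begin{equation}\label{table}
a_0a_{\pm1}=\tfrac12(a_0+a_{\pm1})+p,\qquad a_{-1}a_1=\tfrac12(a_{-1}+a_1)+(1-\dl)p,
\end{equation}
where
\begin{equation}\label{p}
p=q+\tfrac{2\al-1}{4}\bigl((\dl+1)a_0+a_1+a_{-1}\bigr).
\end{equation}
Finally, $q$ acts on the whole algebra as the scalar
\[
\lm=-\frac{\al(\al+1)(\al-\frac12)\dl+\frac32\al(2\al^2+\al-1)}{4(2\al-1)}=-\tfrac18\al(\al+1)(\dl+3).
\]

For a unit vector $g\in E$, write $x_g=\frac12(\1+g-w)$. Squaring the equation $x_g-x_h=\frac12(g-h)$ gives
\begin{equation}\label{two}
x_gx_h=\tfrac12(x_g+x_h)+\tfrac14\bigl(1-b(g,h)\bigr)z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{yabe}]
By \eqref{two}, the subalgebra $\lla x_e,x_f\rra$ contains $z$, as $\mu\neq1$. Since $\1$ and $z=w^2-\1$ span $Z$, this subalgebra is invariant under $\ad_{z_1}$. By Lemma \ref{split} it contains $e$, $f$, $\al z_1$ and $(\al+1)z_2$, so it equals $A$.

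Now let $\dl=-2\mu-1$, so that $\lm=\frac14\al(\al+1)(\mu-1)\neq0$. The vector $f'=2\mu e-f$ is a unit vector with
\[
1-b(e,f')=1-\mu,\qquad 1-b(f,f')=2(1-\mu^2)=(1-\dl)(1-\mu).
\]
Following \cite{splitspin}, put $a_0=x_e$, $a_1=x_f$, $a_{-1}=x_{f'}$ and $q=\lm\1$. Then \eqref{two} shows that \eqref{table} holds with $p=\frac14(1-\mu)z$. Since $-2\mu e+f+f'=0$, we have
\begin{equation}\label{comb}
(\dl+1)a_0+a_1+a_{-1}=(1-\mu)(\1-w).
\end{equation}
So \eqref{p} reduces to $z=(2\al-1)(\1-w)-\al(\al+1)\1$, which is true because $\1-w=\al z_1+(\al+1)z_2$.

Finally, the span of $a_{-1},a_0,a_1,q$ contains $\1$, as $\lm\neq0$, and contains $w$ by \eqref{comb}. Hence it also contains $e$ and $f$. These four elements therefore form a basis of the $4$-dimensional algebra $A$, and they multiply as in $\mathrm{III}(\al,\frac12,\dl)$.
\end{proof}

\end{document}
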